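\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\title{Discretization Error of Path-Dependent Stopping Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assu}[thm]{Condition}

\begin{document}
\maketitle

\begin{abstract}
The error made by replacing a Brownian motion with an $n$-step random walk in an optimal stopping problem or a Dynkin game is studied for Lipschitz path-dependent payoffs. For any finitely supported step in any dimension, the worst-case error is shown to be of exact order $n^{-1/2}\log n$. The order previously known for the binomial walk is $n^{-1/4}(\log n)^{3/4}$. Exercise rules attaining the new order are constructed, and an application to tree approximations of game and American options is given.
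\end{abstract}

\section{Introduction}
Let $B$ be a $d$-dimensional Brownian motion on $[0,1]$, and let
\begin{equation}\label{walk}
X^n_t=\frac{1}{\sqrt n}\sum_{k\le nt}\xi_k
\end{equation}
be a centered random walk whose steps have the covariance of $B_1$. For functionals $L\le U$ of time and path, put
\begin{equation}\label{game}
R(s,t;x)=U(s,x)1_{\{s<t\}}+L(t,x)1_{\{t\le s\}},\qquad
V=\inf_\sigma\sup_\tau E[R(\sigma,\tau;B)],
\end{equation}
where $\sigma$ and $\tau$ are stopping times. Let $V_n$ be the value of the same game played on $X^n$ at the times $k/n$. This article determines the order of $V-V_n$ when the payoffs depend on the whole past and are only Lipschitz continuous. The case $U=\infty$ is optimal stopping. In finance, $V$ is the price of a game or American option and $V_n$ is its tree approximation.

Lamberton and Rogers~\cite{LR} estimated this error for Markovian stopping problems by Skorokhod embedding. Kifer~\cite{K06} treated Lipschitz path-dependent games for the binomial walk and proved the bound $Cn^{-1/4}(\log n)^{3/4}$, also by embedding. In several dimensions, Kifer~\cite{K07} and Dolinsky~\cite{D} used strong approximation theorems and obtained smaller exponents. Faster rates are known for special Markovian payoffs such as the put, through the regularity of a free boundary problem; see Lamberton~\cite{L} and Iron and Kifer~\cite{IK}. Bartl et al.~\cite{Bartl} coupled the walk with Brownian motion on blocks of one fixed length and obtained the exponent $1/3$ in an adapted Wasserstein distance. That distance charges $\delta$ for a delay $\delta$, whereas the payoffs considered here can lose $\sqrt\delta$. To our knowledge, it has remained open whether Kifer's exponent $1/4$ can be improved. The embedding itself cannot do better (Kiefer~\cite{Kiefer}). The coupling of Koml\'os, Major and Tusn\'ady~\cite{KMT} has accuracy $n^{-1/2}\log n$, but it looks into the future and so does not preserve stopping times.

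We prove that $|V-V_n|\le Cn^{-1/2}\log n$ for every finitely supported step in every dimension, and that this uniform bound is sharp, including the logarithm. No single coupling is used. At time $k$, the Brownian past is matched with a path of the walk separately on each block of the binary decomposition of $(0,k]$. When two blocks merge, the matched path is revised. The effect of a revision on the value function of the tree has mean zero given the past before the merged block. It follows that, at any stopping time, only the $O(\log n)$ revisions still in progress contribute to the error.

To obtain the exact order, each revision must alter only $O(1)$ steps. Here we use a decomposition that resembles one of Fukasawa~\cite{F11}. In his study of the discretization error of stochastic integrals, Bernoulli increments are the extremal ones, and the general case is reduced to them by writing a finitely supported centered law as a mixture of centered Bernoulli laws. We apply such a decomposition, at every dyadic scale, to the difference of two steps of the walk. Over $\ell$ steps, the conditional variance of the mixture fluctuates by about $\ell^{1/2}$. An embedding turns this fluctuation into a time shift, at a cost $\ell^{1/4}$. Our construction turns it into a scale factor, at a cost $O(1)$. The splitting of a sum along dyadic intervals is due to \cite{KMT}.

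The main results are stated and proved in Section~2. Section~3 compares the resulting exercise rules with those given by embedding. Section~4 treats the Black--Scholes model. The appendices contain the quoted results and the Bernoulli splitting.

\section{Error bounds}
\subsection{Notation and conditions}
Let $\mathbb D$ be the space of c\`adl\`ag paths $x:[0,1]\to\mathbb R^d$, with $\|x\|=\sup_t|x_t|$, and write $x^t=x_{\cdot\wedge t}$. Fix $K\ge2$ and $m\ge2$. Unless stated otherwise, $C$ and $c$ denote positive constants that depend only on $K$, $m$ and $d$.

\begin{assu}\label{pay}
The functionals $L,U:[0,1]\times\mathbb D\to\mathbb R$ satisfy $L\le U$. For $F\in\{L,U\}$ we have $|F(0,0)|\le K$ and
\begin{equation}\label{lip}
|F(t,x)-F(s,y)|\le Ke^{K(\|x\|+\|y\|)}\bigl(\|x^t-y^s\|+|t-s|^{1/2}\bigr).
\end{equation}
We also allow $U\equiv\infty$, in which case the requirements concern $L$ only and $\sigma\equiv1$.
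\end{assu}
By (\ref{lip}), $F(t,x)$ depends only on $x^t$. Let $\xi,\xi_1,\xi_2,\dots$ be independent copies of a centered vector in $\mathbb R^d$ with covariance $\Sigma$, and let $B_1$ have covariance $\Sigma$.

\begin{assu}\label{tree}
The vector $\xi$ takes at most $m$ values, and $|\xi|\le K$.
\end{assu}
In (\ref{game}), $\sigma$ and $\tau$ range over the $[0,1]$-valued stopping times of the augmented filtration of $B$. The processes $F(t,B)$ are continuous and have integrable suprema. Hence the infimum and the supremum in (\ref{game}) can be interchanged \cite{LM,K00}. We write $R(\sigma,\tau)$ for $R(\sigma,\tau;B)$.

A \emph{word} is a finite sequence $y=(y_1,\dots,y_k)$ in $\mathbb R^d$ with $k\le n$. Concatenation is written by juxtaposition. Put
\[
[y]_t=n^{-1/2}\sum_{i\le nt\wedge k}y_i,\qquad F_k(y)=F(k/n,[y]).
\]
The value of the discrete game is $V_n=W_0$, where, as usual \cite{K00},
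\begin{equation}\label{dpp}
W_n=L_n,\qquad W_k(y)=U_k(y)\wedge\bigl(L_k(y)\vee E[W_{k+1}(y\xi)]\bigr).
\end{equation}
Note that $L_k\le W_k\le U_k$.

\subsection{Main results}
The proofs are given in Section~\ref{proofs}.

\begin{thm}\label{upper}
Under Conditions~\ref{pay} and \ref{tree}, for all $n\ge2$,
\begin{equation}\label{main}
|V-V_n|\le C\,\frac{\log n}{\sqrt n}.
\end{equation}
\end{thm}
The constant does not depend on the probabilities of the values of $\xi$. The law of the step may therefore vary with $n$.

\begin{thm}\label{lower}
Suppose that Condition~\ref{tree} holds and $\Sigma\ne0$. There are $c_0>0$ and $n_0$, depending on $K$ and $\Sigma$, with the following property. For each $n\ge n_0$ there is a payoff $L$ such that, both for $U=\infty$ and for $U=L+1$, Condition~\ref{pay} holds and
\[
V-V_n\ge c_0\,\frac{\log n}{\sqrt n}.
\]
\end{thm}
Thus (\ref{main}) is the exact order of the worst case under Condition~\ref{pay}, for every nondegenerate tree. The payoff in Theorem~\ref{lower} depends on $n$. The exponent $1/2$ cannot be improved for a fixed payoff either. For the simple symmetric walk, $U=\infty$ and $L(t,x)=\sup_{u\le t}x_u$, the reflection principle gives $V-V_n\sim\frac12n^{-1/2}$.

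For steps with infinitely many values we lose one logarithm.

\begin{thm}\label{general}
Suppose that Condition~\ref{pay} holds and that $E[e^{\lambda|\xi|}]<\infty$ for some $\lambda>0$. There are $C_1$ and $n_1$, depending on $K$ and the law of $\xi$, such that
\[
|V-V_n|\le C_1\frac{(\log n)^2}{\sqrt n},\qquad n\ge n_1.
\]
\end{thm}

\subsection{Proofs of the theorems}\label{proofs}
A \emph{dyadic interval} is an interval $I=(a,b]\subset(0,n]$ such that $|I|=b-a=2^j$ for an integer $j\ge0$ and $a$ is a multiple of $2^j$. Its left and right halves are $I^-$ and $I^+$. The letters $I$ and $J$ always denote dyadic intervals. The binary expansion of $k$ partitions $(0,k]$ into dyadic intervals of strictly decreasing lengths. We denote this partition by $\mathcal B_k$.

\begin{defn}
A dyadic coupling consists of a random element $\mathcal U$ independent of $B$, a filtration $(\mathcal G_k)_{0\le k\le n}$ with
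\[
\mathcal F^B_{k/n}\subset\mathcal G_k\subset\mathcal F^B_{k/n}\vee\sigma(\mathcal U)
\]
up to null sets, and a random word $Y_I$ for each $I=(a,b]$. The word $Y_I$ is $\mathcal G_b$-measurable, is independent of $\mathcal G_a$, and has the law of $(\xi_1,\dots,\xi_{|I|})$.
\end{defn}

Given a dyadic coupling, let $y(k)$ be the concatenation of the words $Y_I$, $I\in\mathcal B_k$, from left to right. In general $y(k+1)$ does not extend $y(k)$. Put $\delta_I=0$ if $|I|=1$, and otherwise
\[
\delta_I=\bigl\|[Y_I]-[Y_{I^-}Y_{I^+}]\bigr\|.
\]
The accuracy of the coupling is measured by
\begin{equation}\label{Lambda}
\Lambda=\max_{1\le k\le n}\Bigl\{\sum_{I\ni k}\delta_I+\max_{0\le u\le k}\bigl|[y(k)]_{u/n}-B_{u/n}\bigr|\Bigr\},
\end{equation}
where $u$ is an integer. Define randomized stopping times by
\begin{equation}\label{rules}
\begin{split}
n\sigma_n&=n\wedge\min\{k;\ W_k(y(k))=U_k(y(k))\},\\
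n\tau_n&=\min\{k;\ W_k(y(k))=L_k(y(k))\},
\end{split}
\end{equation}
with $\min\emptyset=\infty$.

\begin{lem}\label{transfer}
Suppose that Condition~\ref{pay} holds and that $E[e^{2K\|X^n\|}]\le K_1$. For a dyadic coupling put
\[
\Theta=e^{2K(\|B\|+\Lambda)},\quad
\omega=\sup_{|t-s|\le1/n}|B_t-B_s|,\quad
\epsilon_n=\bigl\|\Theta(\Lambda+\omega+n^{-1/2})\bigr\|_{L^2}.
\]
Then, with $C$ depending only on $K$ and $K_1$,
\begin{equation}\label{twosided}
\sup_\tau E[R(\sigma_n,\tau)]\le V_n+C\epsilon_n,\qquad
\inf_\sigma E[R(\sigma,\tau_n)]\ge V_n-C\epsilon_n,
\end{equation}
and $|V-V_n|\le C\epsilon_n$.
\end{lem}
{\it Proof: }
Step a) We first show that, for words $y,y'$ of length $k$,
\begin{equation}\label{Wlip}
|W_k(y)-W_k(y')|\le KK_1e^{K(\|[y]\|+\|[y']\|)}\bigl\|[y]-[y']\bigr\|.
\end{equation}
Backward induction in (\ref{dpp}) bounds the left side by
\[
E\Bigl[\max_{k\le j\le n}\max_{F}\bigl|F_j(y\xi_{k+1}\cdots\xi_j)-F_j(y'\xi_{k+1}\cdots\xi_j)\bigr|\Bigr].
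\]
Appending the same letters to both words leaves the distance between their paths unchanged. So (\ref{Wlip}) follows from (\ref{lip}) and the definition of $K_1$. Since $|F(t,x)|\le Ce^{2K\|x\|}$, the same induction shows that $W_k(\xi_1\cdots\xi_k)$ is integrable.

Step b) We decompose the process $W_k(y(k))$. For $I=(a,b]$ with $|I|\ge2$, put
\[
D_I=W_b\bigl(y(a)Y_I\bigr)-W_b\bigl(y(a)Y_{I^-}Y_{I^+}\bigr).
\]
The word $y(a)$ is $\mathcal G_a$-measurable. Given $\mathcal G_a$, both $Y_I$ and $Y_{I^-}Y_{I^+}$ have the law of $(\xi_1,\dots,\xi_{|I|})$. Therefore
\begin{equation}\label{meanzero}
E[D_I|\mathcal G_a]=0.
\end{equation}

Fix $k\ge1$. Let $I_j=(k-2^j,k]$, $0\le j\le r$, be all the dyadic intervals that end at $k$, and put $w_j=y(k-2^j)Y_{I_j}$. Then $w_0=y(k-1)Y_{I_0}$ and $w_r=y(k)$. For $j\ge1$ we have $I_j^+=I_{j-1}$. Moreover $k-2^j$ is a multiple of $2^j$, so $y(k-2^{j-1})=y(k-2^j)Y_{I_j^-}$. Hence
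\begin{equation}\label{chain}
w_{j-1}=y(k-2^j)Y_{I_j^-}Y_{I_j^+},\qquad W_k(w_j)-W_k(w_{j-1})=D_{I_j}.
\end{equation}
Put
\[
A_k=E[W_{k+1}(y\xi)]\big|_{y=y(k)}-W_k(y(k)).
\]
The variables $W_k(y(k-1)Y_{(k-1,k]})-W_{k-1}(y(k-1))-A_{k-1}$ are martingale differences for $(\mathcal G_k)$. Let $M^0$ be the martingale of their partial sums. Summing (\ref{chain}) over $j$ and $k$ gives
\[
W_k(y(k))=V_n+\sum_{i<k}A_i+M^0_k+\sum_{I=(a,b]:\,b\le k}D_I.
\]
Now put $M_k=M^0_k+\sum_IE[D_I|\mathcal G_k]$, where the sum is over all $I$ with $|I|\ge2$. By (\ref{meanzero}), $M$ is a martingale with $M_0=0$, and the terms with $a\ge k$ vanish. Consequently
\begin{equation}\label{decomp}
W_k(y(k))=V_n+\sum_{i<k}A_i+M_k-Q_k,\qquad
Q_k=\sum_{I=(a,b]:\,a<k<b}E[D_I|\mathcal G_k].
\end{equation}

Step c) We bound the remainder. By (\ref{chain}), $\|[w_j]-[w_{j-1}]\|=\delta_{I_j}$. So (\ref{Lambda}) gives $\|[w_j]\|\le\|B\|+\Lambda$ for every $j$, and (\ref{Wlip}) gives $|D_I|\le C\Theta\delta_I$. Every interval in the sum $Q_k$ contains $k$. Thus $|Q_k|\le CE[\Theta\Lambda|\mathcal G_k]$, and Doob's inequality yields
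\begin{equation}\label{Q}
E\bigl[\max_k|Q_k|\bigr]\le C\epsilon_n.
\end{equation}
If $k=\lceil nt\rceil$, then $\|B^t-[y(k)]\|\le\Lambda+\omega$. Hence, for $F\in\{L,U\}$,
\begin{equation}\label{Fclose}
|F(t,B)-F_k(y(k))|\le H:=K\Theta(\Lambda+\omega+n^{-1/2}).
\end{equation}

Step d) Let $\tau$ be a stopping time of $B$. Then $\rho=n\sigma_n\wedge\lceil n\tau\rceil$ is a $(\mathcal G_k)$-stopping time. For $i<\rho$ we have $W_i(y(i))<U_i(y(i))$, so $A_i\le0$ by (\ref{dpp}). By (\ref{decomp}), (\ref{Q}) and optional sampling,
\[
E[W_\rho(y(\rho))]\le V_n+C\epsilon_n.
\]
If $\sigma_n<\tau$, then $\rho=n\sigma_n<n$ and $U_\rho(y(\rho))=W_\rho(y(\rho))$. If $\tau\le\sigma_n$, then $\rho=\lceil n\tau\rceil$ and $L_\rho(y(\rho))\le W_\rho(y(\rho))$. In both cases (\ref{Fclose}) gives $R(\sigma_n,\tau)\le W_\rho(y(\rho))+H$. This proves the first inequality in (\ref{twosided}).

Next let $\sigma$ be a stopping time of $B$, and put $\rho=\lceil n\sigma\rceil\wedge n\tau_n$. For $i<\rho$ we have $W_i(y(i))>L_i(y(i))$, so $A_i\ge0$ and $E[W_\rho(y(\rho))]\ge V_n-C\epsilon_n$. If $\sigma<\tau_n$, then $\rho=\lceil n\sigma\rceil$ and $U_\rho(y(\rho))\ge W_\rho(y(\rho))$. Otherwise $\rho=n\tau_n$ and $L_\rho(y(\rho))=W_\rho(y(\rho))$. Thus $R(\sigma,\tau_n)\ge W_\rho(y(\rho))-H$, which proves the second inequality.

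Finally, for almost every value of $\mathcal U$, the times $\sigma_n$ and $\tau_n$ are stopping times of $B$. By independence and Fubini's theorem,
\[
V=\sup_\tau\inf_\sigma E[R(\sigma,\tau)]\le\sup_\tau E[R(\sigma_n,\tau)],
\]
and similarly $V\ge\inf_\sigma E[R(\sigma,\tau_n)]$.
\hfill////

\begin{lem}\label{construct}
Under Condition~\ref{tree} there is a dyadic coupling with
\[
E[\exp(c\sqrt n\,\Lambda)]\le4n^3.
\]
\end{lem}
{\it Proof: }
We may assume that $\xi$ takes exactly $m$ values $v_1,\dots,v_m$, with probabilities $p=(p_1,\dots,p_m)$. The \emph{count} of a word is the vector in $\mathbb Z^m$ that records how often each $v_i$ occurs. We use the $\ell^1$ norm on $\mathbb R^m$, and $e_1,\dots,e_m$ is the standard basis. Let $\beta=(\beta^{ij})_{i<j}$ be a standard Brownian motion on $[0,\infty)$, and put
\begin{equation}\label{Gamma}
\Gamma_t=\sum_{i<j}\sqrt{p_ip_j}\,(e_i-e_j)\beta^{ij}_t.
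\end{equation}
Since $\sum_{i<j}p_ip_j(v_i-v_j)(v_i-v_j)^{\top}=\Sigma$, we may take
\[
B_t=n^{-1/2}\sum_iv_i\Gamma^i_{nt}.
\]
Write $\beta(I)$ and $\Gamma(I)$ for increments over $I$, and put
\[
Z_I=|I|^{-1/2}\bigl(\beta(I^-)-\beta(I^+)\bigr).
\]
This is a standard normal vector independent of $\beta(I)$.

Take uniform random variables $\vartheta_I^1,\vartheta_I^2,\vartheta_I^3$, independent of each other and of $\beta$. Let $\mathcal G_k$ be generated by $(\beta_t)_{t\le k}$ and the variables $\vartheta_I^q$ with $I\subset(0,k]$. Let $\mathcal U$ consist of all the $\vartheta_I^q$ and of the projection of $\beta$ onto the kernel of the linear map that defines $B$. Then $\mathcal U$ is independent of $B$, and $(\mathcal G_k)$ satisfies the required inclusions.

Step a) We construct the words. With the maps of Lemmas~\ref{split} and \ref{endpoint}, put
\[
N_I=\Phi_{|I|}(\beta(I),\vartheta_I^1).
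\]
For $|I|=2\ell\ge2$, put also
\[
\tilde N_I^-=\Psi_\ell(N_I,Z_I,\vartheta_I^2),\qquad\tilde N_I^+=N_I-\tilde N_I^-.
\]
If $|I|=1$, let $Y_I$ be the one-letter word with count $N_I$. If $|I|\ge2$, the words $Y_{I^\pm}$ have counts $N_{I^\pm}$, and we repair them so that their counts become $\tilde N_I^\pm$. To change a count $N$ into $\tilde N$, erase for each $i$ a uniformly chosen set of $(N^i-\tilde N^i)^+$ occurrences of $v_i$. Then fill the empty positions with the missing letters in a uniformly random order. This alters $|N-\tilde N|/2$ letters. The two repairs use independent randomness drawn from $\vartheta_I^3$. Let $Y_I$ be the concatenation of the two repaired words. Its count is $N_I$.

We claim that, given $(\beta(I),N_I)$, the word $Y_I$ is uniformly distributed among the words with count $N_I$. This is clear for $|I|=1$. Suppose that it holds for $I^\pm$, and let $\mathcal H$ be generated by $\beta(I^\pm)$, $N_{I^\pm}$, $\vartheta_I^1$ and $\vartheta_I^2$. The construction on $I^-$, the construction on $I^+$ and the variables $\vartheta_I^q$ are independent. So, given $\mathcal H$, the words $Y_{I^\pm}$ are independent and uniform with their respective counts. The counts $\tilde N_I^\pm$ are $\mathcal H$-measurable, and the law of a repair is equivariant under permutations of the positions. Hence, given $\mathcal H$, the repaired words are independent and uniform with counts $\tilde N_I^\pm$. Finally, $(Z_I,\vartheta_I^2)$ is independent of $(\beta(I),N_I)$. By Lemma~\ref{split}, given $(\beta(I),N_I)$, the pair $(\tilde N_I^-,\tilde N_I^+)$ is distributed as the counts of the two halves of a uniform word with count $N_I$. The claim follows.

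Since $N_I$ is multinomial, $Y_I$ has the law of $(\xi_1,\dots,\xi_{|I|})$. It depends only on the increments of $\beta$ within $I$ and on the $\vartheta_J^q$ with $J\subset I$. We have therefore constructed a dyadic coupling.

Step b) We bound $\Lambda$ pathwise. Put
\[
r_I=N_I-|I|p-\Gamma(I),\qquad
s_I=\tilde N_I^--\tilde N_I^+-\Gamma(I^-)+\Gamma(I^+),
\]
with $s_I=0$ if $|I|=1$, and put $\zeta_I=|r_I|+|s_I|$. By Lemmas~\ref{split} and \ref{endpoint}, there is $\theta>0$, depending only on $m$, such that
\begin{equation}\label{zeta}
E[e^{24\theta\zeta_I}]\le2\qquad\text{for all }I.
\end{equation}
We have $\tilde N_I^\pm-N_{I^\pm}=\frac12(r_I\mp s_I)-r_{I^\pm}$. Altering one letter moves a path by at most $2Kn^{-1/2}$. Therefore
\begin{equation}\label{deltaI}
\delta_I\le Kn^{-1/2}(\zeta_I+\zeta_{I^-}+\zeta_{I^+}).
\end{equation}

For an integer $1\le u\le n$, let $\mathcal I_u$ be the family of those $I$ whose parent in the dyadic partitions of $(0,\infty)$ contains $u$. This family has at most two intervals of each length. It contains $\mathcal B_u$, every $I\ni u$, and the halves of every $I\ni u$ with $|I|\ge2$. Put $\zeta(u)=\sum_{I\in\mathcal I_u}\zeta_I$. By (\ref{deltaI}) and $\sum_ip_iv_i=0$,
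\[
\sum_{I\ni u}\delta_I\le2Kn^{-1/2}\zeta(u),
\]
\[
\bigl|[y(u)]_{u/n}-B_{u/n}\bigr|\le Kn^{-1/2}\sum_{I\in\mathcal B_u}|r_I|\le Kn^{-1/2}\zeta(u).
\]
For $k>u$, the word $y(k)$ arises from $y(u)$ by appending letters and by replacing $Y_{I^-}Y_{I^+}$ with $Y_I$ for certain $I=(a,b]$ with $b>u$, each at most once. Such a replacement affects the path at time $u/n$ only if $u\in I$, and then by at most $\delta_I$. Hence $|[y(k)]_{u/n}-B_{u/n}|\le3Kn^{-1/2}\zeta(u)$, and
\begin{equation}\label{pathwise}
\sqrt n\,\Lambda\le5K\max_u\zeta(u).
\end{equation}

Step c) We estimate $\zeta(u)$. The variable $\zeta_I$ is a function of $\vartheta_I^1,\vartheta_I^2$ and of the standard normal vector
\[
g_I=(|I|^{-1/2}\beta(I),Z_I).
\]
The coordinates of $g_I$ are Wiener integrals of two functions supported on $I$, each of modulus $|I|^{-1/2}$ there. Two such functions, on intervals of lengths $2^i$ and $2^j$, have inner product at most $2^{-|i-j|/2}$ in absolute value. The family $\mathcal I_u$ gives at most four functions of each length. So the covariance matrix of $(g_I)_{I\in\mathcal I_u}$ has absolute row sums at most
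\[
4\sum_{j\in\mathbb Z}2^{-|j|/2}<24,
\]
and its norm is at most $24$. Put $f_I(g_I)=E[e^{\theta\zeta_I}|g_I]$. Given $\beta$, the variables $\zeta_I$ are independent. By Theorem~\ref{holder}, Jensen's inequality and (\ref{zeta}),
\[
E[e^{\theta\zeta(u)}]=E\Bigl[\prod_{I\in\mathcal I_u}f_I(g_I)\Bigr]
\le\prod_{I\in\mathcal I_u}E[e^{24\theta\zeta_I}]^{1/24}\le2^{2(1+\log_2n)}=4n^2.
\]
Sum over $u$ and use (\ref{pathwise}).
\hfill////

\medskip
{\it Proof of Theorem~\ref{upper}: }
Hoeffding's and Doob's inequalities give $E[e^{2K\|X^n\|}]\le C$. Take the coupling of Lemma~\ref{construct}. Its exponential bound implies
\[
\|\Lambda\|_{L^4}\le Cn^{-1/2}\log n.
\]
If $c\sqrt n\ge16K$, Jensen's inequality also gives
\[
E[e^{16K\Lambda}]\le(4n^3)^{16K/(c\sqrt n)}\le C.
\]
Hence $\|\Theta\|_{L^4}\le C$ by the Cauchy--Schwarz inequality. Since $\|\omega\|_{L^4}\le C(n^{-1}\log n)^{1/2}$, we obtain $\epsilon_n\le Cn^{-1/2}\log n$. Now apply Lemma~\ref{transfer}. The remaining values of $n$ are covered by the bound $|V|+|V_n|\le C$.
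\hfill////

\medskip
{\it Proof of Theorem~\ref{lower}: }
We use the long-run argument of Erd\H os and R\'enyi~\cite{ER}, which also shows that the rate in \cite{KMT} is optimal. Take a unit vector $e$ with $s^2=e^{\top}\Sigma e>0$. Put $r=\lfloor s^2(\log n)/(8K^2)\rfloor$ and
\[
L(t,x)=\Bigl(\sup_{0\le u\le1-r/n}e\cdot(x^t_{u+r/n}-x^t_u)-\frac{Kr}{\sqrt n}\Bigr)^+.
\]
Condition~\ref{pay} holds because $K\ge2$. An interval $(u,u+r/n]$ contains at most $r$ steps of the walk. So $L$ vanishes on every path of the walk, and $V_n=0$.

For large $n$, each of the $\lfloor n/r\rfloor$ increments of $e\cdot B$ over consecutive intervals of length $r/n$ exceeds $2Kr/\sqrt n$ with probability at least $e^{-4K^2r/s^2}\ge n^{-1/2}$. These increments are independent. Hence $L(1,B)\ge Kr/\sqrt n$ with probability tending to one. Taking $\tau=1$ and using $U\ge1$, we get $V\ge E[1\wedge L(1,B)]$. The assertion follows.
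\hfill////

\medskip
{\it Proof of Theorem~\ref{general}: }
Here the constants also depend on the law of $\xi$. For large $n$ we have $E[e^{2K\|X^n\|}]\le C$. For each $I=(a,b]$, realize the coupling of Theorem~\ref{kmt} by a word $Y_I$ that is a function of the increments of $B$ within $(a/n,b/n]$ and of a separate independent uniform variable. Reveal this variable at time $b$. This defines a dyadic coupling. Put
\[
\delta^*=\max_{I=(a,b]}\ \max_{u\le|I|}\bigl|[Y_I]_{u/n}-(B_{(a+u)/n}-B_{a/n})\bigr|.
\]
There are fewer than $2n$ intervals, so $E[e^{c\sqrt n\delta^*}]\le n^C$. The triangle inequality gives $\delta_I\le3\delta^*$ and $\Lambda\le4(1+\log_2n)\delta^*$. Thus $\|\Lambda\|_{L^4}\le Cn^{-1/2}(\log n)^2$, and $E[e^{16K\Lambda}]\le C$ for large $n$. We conclude as in the proof of Theorem~\ref{upper}.
\hfill////

\section{Effective exercise rules}
The rules (\ref{rules}) use the stopping regions of the tree, the observed Brownian path, and independent randomization. The proof of Theorem~\ref{upper} together with (\ref{twosided}) gives the following.

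\begin{prop}
Under Conditions~\ref{pay} and \ref{tree}, the rules (\ref{rules}) for the coupling of Lemma~\ref{construct} satisfy
\[
\sup_\tau E[R(\sigma_n,\tau)]\le V+C\frac{\log n}{\sqrt n},\qquad
\inf_\sigma E[R(\sigma,\tau_n)]\ge V-C\frac{\log n}{\sqrt n}.
\]
\end{prop}

We compare this with the rule obtained by embedding, which is the one used in \cite{K06}. Let $d=1$ and $\Sigma=1$, and assume Condition~\ref{tree}. Let $\theta$ be a stopping time of the Brownian motion $\hat B_t=\sqrt nB_{t/n}$, extended to all $t\ge0$, such that $E[\theta]=1$ and $\hat B_\theta$ has the law of $\xi$. Repeating one such rule, the same for all $n$, gives independent durations $\theta_1,\theta_2,\dots$ and an embedded walk. Let $\kappa$ be the first step at which $W=L$ along this walk, and put
\[
\hat\tau_n=1\wedge\frac{\theta_1+\dots+\theta_\kappa}{n}.
\]

The variance $v$ of $\theta$ is finite because $\hat B$ is bounded up to time $\theta$. It is positive because $\xi$ is not Gaussian. For a Bernoulli step, $\theta$ is the hitting time scheme of \cite{F11}, and $v$ is found from the moment identities used there. Put $\gamma=E[\xi^3]$ and identify $\xi$ with $\hat B_\theta$. It\^o's formula gives
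\[
E[\theta\xi]=\gamma/3,\qquad E[\xi^4]=6E[\theta\xi^2]-3E[\theta^2].
\]
The equality case of Pearson's inequality is $\xi^2=1+\gamma\xi$, and it yields $v=(2+\gamma^2)/3$.

\begin{prop}
There is a fixed payoff $L$ satisfying Condition~\ref{pay} with $U=\infty$ such that, for every embedding as above and along even $n$,
\[
\liminf_{n\to\infty}n^{1/4}\bigl(V-E[L(\hat\tau_n,B)]\bigr)\ge c\,v^{1/4}>0.
\]
\end{prop}
{\it Proof: }
Take
\[
L(t,x)=-(1/2-t)^+-\sup_{u\ge1/2}|x^t_u-x^t_{1/2}|.
\]
Then $V=0$ and $\kappa=n/2$. By the Burkholder--Davis--Gundy inequality,
\[
-E[L(\hat\tau_n,B)]\ge cE\bigl[\{(\hat\tau_n-1/2)^+\}^{1/2}\bigr].
\]
The variable $\sqrt n(\hat\tau_n-1/2)$ converges in law to $N(0,v/2)$. Fatou's lemma completes the proof.
\hfill////

\section{Game options in the Black--Scholes model}
Under the pricing measure, let the asset prices be
\[
S^i_t=S^i_0\exp(\mu_it+B^i_t),\qquad 1\le i\le d,
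\]
with $\Sigma$ positive definite. The maturity is normalized to one. Consider trees
\[
S^{n,i}_t=S_0^i\exp\Bigl(\sum_{k\le nt}\eta^i_{n,k}\Bigr),
\]
where the $\eta_{n,k}$ are independent copies of a vector $\eta_n$ that takes at most $m$ values and satisfies
\begin{equation}\label{treecond}
|\eta_n|\le Kn^{-1/2},\qquad
|nE[\eta_n]-\mu|+|n\operatorname{Cov}(\eta_n)-\Sigma|\le Kn^{-1/2}.
\end{equation}
Let $L\le U$ be the discounted exercise and cancellation payoffs, with $U=\infty$ for an American option. Suppose that each finite $F\in\{L,U\}$ satisfies
\begin{equation}\label{pricelip}
|F(t,x)-F(s,y)|\le K(1+\|x\|+\|y\|)^K\bigl(\|x^t-y^s\|+|t-s|^{1/2}\bigr).
\end{equation}
This includes the payoffs of \cite{K06}. Examples are lookback and Russian payoffs, and Lipschitz functions of time integrals of the prices. Let $\Pi$ and $\Pi_n$ be the values of the games on $S$ and on $S^n$.

\begin{prop}\label{bs}
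Under (\ref{treecond}) and (\ref{pricelip}), $|\Pi-\Pi_n|=O(n^{-1/2}\log n)$.
\end{prop}
{\it Proof: }
The functionals $\tilde F(t,x)=F\bigl(t,(S_0^ie^{\mu_i\cdot+x^i})_i\bigr)$ satisfy Condition~\ref{pay} with a larger constant. The step $\xi=\sqrt n(\eta_n-E[\eta_n])$ satisfies Condition~\ref{tree} with constant $2K$, and its covariance is $\Sigma_n=\Sigma+O(n^{-1/2})$.

A change of payoffs changes the value of a game by at most the expected supremum of the change. By (\ref{treecond}), the logarithmic return of $S^n$ up to time $t$ differs from $\mu t+X^n_t$ by a deterministic $O(n^{-1/2})$, uniformly in $t$. Hence $\Pi_n$ is within $O(n^{-1/2})$ of the value of the game $(\tilde L,\tilde U)$ on $X^n$.

For large $n$, the Brownian motion $B^{(n)}=\Sigma_n^{1/2}\Sigma^{-1/2}B$ generates the same filtration as $B$, and $\|B^{(n)}-B\|=O(n^{-1/2})\|B\|$. Hence $\Pi$ is within $O(n^{-1/2})$ of the value of $(\tilde L,\tilde U)$ on $B^{(n)}$. Theorem~\ref{upper} compares the two auxiliary games, with a constant that does not depend on $n$.
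\hfill////

\medskip
The binomial model of \cite{K06}, with interest rate $r$ and volatility $\nu$, has
\[
\eta_n=\frac rn\pm\frac{\nu}{\sqrt n},\qquad P\Bigl[\eta_n=\frac rn+\frac\nu{\sqrt n}\Bigr]=\frac1{1+e^{\nu/\sqrt n}}.
\]
Here $nE[\eta_n]=r-\nu^2/2+O(n^{-1})$ and $n\operatorname{Var}(\eta_n)=\nu^2+O(n^{-1})$. So Proposition~\ref{bs} replaces the order $n^{-1/4}(\log n)^{3/4}$ by $n^{-1/2}\log n$. A Taylor expansion of the logarithm shows that the multinomial trees of He~\cite{He} for several Black--Scholes assets also satisfy (\ref{treecond}) for large $n$.

\appendix

\section{Auxiliary results}
We quote three results. We also use the standard fact that any coupling of two Euclidean random vectors can be realized by writing the second as a measurable function of the first and of an independent uniform variable.

The first result is Tusn\'ady's inequality, proved by Bretagnolle and Massart~\cite{BM}. We state it for sums of signs.

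\begin{thm}\label{tusnady}
Let $Z$ be standard normal and let $k\ge0$ be an integer. Let $q_k$ be the nondecreasing map for which $q_k(Z)$ has the law of a sum of $k$ independent fair signs. Then
\[
|q_k(Z)-\sqrt k\,Z|\le2+Z^2/4.
\]
\end{thm}

The second is a case of Theorem~1 of Chen, Dafnis and Paouris~\cite{CDP}.

\begin{thm}\label{holder}
Let $g_1,\dots,g_k$ be jointly Gaussian vectors, each of them standard normal. Suppose that their joint covariance matrix is at most $q$ times the identity. Then, for nonnegative measurable functions $f_i$,
\[
E\Bigl[\prod_if_i(g_i)\Bigr]\le\prod_iE[f_i(g_i)^q]^{1/q}.
\]
\end{thm}

The third is due to Koml\'os, Major and Tusn\'ady~\cite{KMT} for $d=1$ and to Zaitsev~\cite{Z} in general. It is used only for Theorem~\ref{general}.

\begin{thm}\label{kmt}
Let $\xi$ be centered, with $E[e^{\lambda|\xi|}]<\infty$ for some $\lambda>0$. There are $c,C>0$, depending on the law of $\xi$, such that for each $\ell\ge1$ the sequence $(\xi_k)$ can be coupled with independent centered Gaussian vectors $G_k$ of the same covariance so that
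\[
E\Bigl[\exp\Bigl(c\max_{k\le\ell}\Bigl|\sum_{i\le k}(\xi_i-G_i)\Bigr|\Bigr)\Bigr]\le(2\ell)^C.
\]
\end{thm}

\section{Splitting by Bernoulli mixtures}
We keep the notation of Lemma~\ref{construct}. Write $\mathrm{Mult}(\ell)$ for the law of the count of $(\xi_1,\dots,\xi_\ell)$. Let
\[
\|X\|_\psi=\inf\{s>0;\ E[e^{|X|/s}]\le2\},
\]
which is a norm. In this appendix $C$ depends only on $m$.

The difference of the counts of two independent letters is centered. Its law is a mixture of the point mass at $0$ and of the fair Bernoulli laws on $\pm(e_i-e_j)$, which have weights $2p_ip_j$. This is a symmetric vector form of the decomposition in \cite[Appendix~B]{F11}. Formula (\ref{Gamma}) assigns one Brownian motion to each Bernoulli component.

\begin{lem}\label{split}
For each $\ell\ge1$ there is a measurable map $\Psi_\ell$ with the following property. Let $N\sim\mathrm{Mult}(2\ell)$, a standard normal vector $Z=(Z^{ij})_{i<j}$ and a uniform variable $\vartheta$ be independent. Then $N^-=\Psi_\ell(N,Z,\vartheta)$ and $N^+=N-N^-$ are independent with law $\mathrm{Mult}(\ell)$, and
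\begin{equation}\label{spliterr}
\Bigl\|N^--N^+-\sum_{i<j}\sqrt{2\ell p_ip_j}\,(e_i-e_j)Z^{ij}\Bigr\|_\psi\le C.
\end{equation}
\end{lem}
{\it Proof: }
Consider the $\ell$ pairs $(\xi_k,\xi_{\ell+k})$, $1\le k\le\ell$. For $i\le j$, let $T_{ij}$ be the number of pairs whose unordered value is $\{v_i,v_j\}$. The total count is a function of $T=(T_{ij})$. Given $T$, the difference between the counts of the two halves is
\[
\sum_{i<j}(e_i-e_j)S_{ij},
\]
where the $S_{ij}$ are independent sums of $T_{ij}$ fair signs.

We reproduce this joint law from $(N,Z,\vartheta)$. Use $\vartheta$ to draw $T$ from its conditional law given the total count $N$. Then $T$ has its original law and is independent of $Z$. Put
\[
S_{ij}=q_{T_{ij}}(Z^{ij}),\qquad
N^-=\frac12\Bigl(N+\sum_{i<j}(e_i-e_j)S_{ij}\Bigr).
\]
The pair $(N^-,N^+)$ then has the asserted law.

For $i<j$, the variable $T_{ij}$ is binomial with mean $\lambda=2\ell p_ip_j$. Hence $E[x^{T_{ij}}]\le e^{\lambda(x-1)}$ for all $x>0$. Apply Markov's inequality with $x=\sqrt{y/\lambda}$ and use $\log x\ge1-1/x$. This bounds $P[T_{ij}\ge y]$ for $y\ge\lambda$, and $P[T_{ij}\le y]$ for $0\le y\le\lambda$, by $\exp\{-(\sqrt y-\sqrt\lambda)^2\}$. Therefore
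\[
P\bigl[|\sqrt{T_{ij}}-\sqrt\lambda|\ge z\bigr]\le2e^{-z^2},\qquad z\ge0.
\]
By Theorem~\ref{tusnady},
\[
|S_{ij}-\sqrt\lambda\,Z^{ij}|\le2+(Z^{ij})^2+\bigl(\sqrt{T_{ij}}-\sqrt\lambda\bigr)^2.
\]
The $\psi$-norm of the right side is bounded by an absolute constant. Summing over $i<j$ gives (\ref{spliterr}).
\hfill////

\begin{lem}\label{endpoint}
For each $\ell\ge1$ there is a measurable map $\Phi_\ell$ such that, for a uniform variable $\vartheta$ independent of $\beta$, the vector $N=\Phi_\ell(\beta_\ell,\vartheta)$ has law $\mathrm{Mult}(\ell)$ and
\[
\|N-\ell p-\Gamma_\ell\|_\psi\le C.
\]
\end{lem}
{\it Proof: }
Choose $r$ with $2^r\ge\ell$, and put $\ell_j=2^j\ell$. Let $N_r\sim\mathrm{Mult}(\ell_r)$ be independent of $\beta$. For $j=r-1,\dots,0$, put
\[
Z_j=\ell_{j+1}^{-1/2}(2\beta_{\ell_j}-\beta_{\ell_{j+1}}),\qquad
N_j=\Psi_{\ell_j}(N_{j+1},Z_j,\vartheta_j),
\]
where the $\vartheta_j$ are further independent uniform variables. The $Z_j$ are independent standard normal vectors, so Lemma~\ref{split} applies at each stage. In particular $N_j\sim\mathrm{Mult}(\ell_j)$.

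Put $E_j=N_j-\ell_jp-\Gamma_{\ell_j}$. Then $2E_j-E_{j+1}$ is the vector estimated in (\ref{spliterr}), so
\[
\|E_j\|_\psi\le\tfrac12\|E_{j+1}\|_\psi+C.
\]
Hoeffding's inequality gives $\|E_r\|_\psi\le C\sqrt{\ell_r}$. Hence
\[
\|E_0\|_\psi\le C2^{-r}\sqrt{2^r\ell}+2C\le3C.
\]
It remains to realize the joint law of $(\beta_\ell,N_0)$ by a map $\Phi_\ell$.
\hfill////

\end{document}
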